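\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\sub}[2]{\par\bigskip\noindent #1\ \textbf{#2}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\title{Openness of controlled connectivity\\ without curvature hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This section is only a short account of the results. Precise statements, earlier work and examples are in \S2.

Let a group $G$ act by isometries on a proper metric space $M$. Bieri and Geoghegan [BG] call the action \emph{controlled $(n-1)$-connected}, or $CC^{n-1}$, when, roughly speaking, the elements which move a base point a bounded distance behave like a group of type $F_n$. For an action with discrete orbits this means exactly that the point stabilizers have type $F_n$. Their main theorem [BG, Theorem B] says that the cocompact $CC^{n-1}$ actions form an open subset of $\Hom(G,\Isom(M))$, provided that $M$ is CAT(0), that $G$ is a discrete group of type $F_n$, and that $n$ is finite. They leave open what survives beyond CAT(0) spaces [BG, Remark 7.8].

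We show that the first two provisos are unnecessary and that the third is necessary.
\begin{itemize}
\item For finitely generated $G$ the openness theorem holds over \emph{every} proper metric space. More generally, it holds for homomorphisms from any locally compact group to any compactly generated locally compact group. See Theorems A and A$'$.
\item The space may be perturbed along with the action, as long as it stays in a uniformly $n$-connected class, such as the class of all CAT(0) spaces. See Theorem C.
\item The openness theorem is false for $n=\infty$, already for a group of type $F_\infty$ acting on the line by translations. In particular, the geometric invariant $\Sigma^\infty(G)$ need not be open. See Theorem D.
\end{itemize}

\section{Outline, Main Results and Examples}

\sub{2.1}{Controlled connectivity without a control function.}
Locally compact groups are Hausdorff. Homomorphisms, actions and maps are continuous, and actions on metric spaces are isometric. The letter $n$ denotes a non-negative integer, and $B_r(a)$ is a closed ball.

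The definition in [BG] uses an equivariant map from a contractible complex to $M$. For general $M$ there is no such map, so we use Rips complexes. Let $G$ be a locally compact group. A \emph{scale} is a compact symmetric neighbourhood of $1$ in $G$. For $A\subseteq G$ let $P(A)$ be the simplicial complex of all finite subsets of $A$, with the weak topology. For a scale $U$ let $P_U(A)$ be the subcomplex of those simplices $\sigma$ with $g^{-1}g'\in U$ for all $g,g'\in\sigma$.

An inclusion $Y\subseteq Y'$ is \emph{$(n-1)$-trivial} if every map $S^p\to Y$ with $0\le p\le n-1$ extends to a map $B^{p+1}\to Y'$. A directed family of complexes is \emph{essentially $(n-1)$-connected} if each member has an $(n-1)$-trivial inclusion into some member. A non-empty set $A\subseteq G$ is \emph{coarsely $(n-1)$-connected} if the family $(P_U(A))_U$ is essentially $(n-1)$-connected. For $A=G$ this is the property ``type $C_n$'' of [AT 97], which for discrete groups is type $F_n$ ([Br 87], [Al 94], [AT 97]). Clearly a group of type $C_1$ is compactly generated.

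Let $H$ be another locally compact group. A homomorphism $\rho:G\to H$ is \emph{cocompact} if $H=\rho(G)C$ for some compact set $C$. It is $CC^{n-1}$ if the family
\[
P_U(\rho^{-1}(W)),\qquad U\text{ a scale},\quad W\subseteq H\text{ compact},
\]
is essentially $(n-1)$-connected. This says that the ``approximate kernel'' $\rho^{-1}(W)$ is coarsely $(n-1)$-connected, where $W$ is any compact neighbourhood of $1$ (Proposition 3.2).

For an action of $G$ on a metric space $M$ with base point $b$, put
\[
G_{(a,r)}=\{g\in G\mid d(gb,a)\le r\}\qquad(a\in M,\ r\ge0).
\]
The action is $CC^{n-1}$ if the family $(P_U(G_{(b,r)}))_{U,r}$ is essentially $(n-1)$-connected. This does not depend on $b$. If the action comes from $\rho:G\to H$, where $H$ acts properly on a proper space $M$, then the sets $G_{(b,r)}$ are cofinal among the sets $\rho^{-1}(W)$, so the two definitions agree. They also agree with the definition of [BG] whenever that one applies (Proposition 3.4). Note that $CC^{-1}$ is an empty condition.

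\sub{2.2}{The Openness Theorem.}
All spaces of homomorphisms and isometries carry the compact-open topology. Our main result is

\begin{stmt}{Theorem A.}
Let $G$ and $H$ be locally compact groups, with $H$ compactly generated. For every integer $n\ge0$, the homomorphisms which are cocompact and $CC^{n-1}$ form an open subset of $\Hom(G,H)$.
\end{stmt}

A metric space is \emph{coarsely connected} if, for some $\delta$, any two points are joined by a finite chain with steps of length at most $\delta$.

\begin{stmt}{Theorem A$'$.}
Let $M$ be a proper metric space and $G$ a locally compact group. Assume that $G$ is compactly generated or that $M$ is coarsely connected. Then the cocompact $CC^{n-1}$ actions form an open subset of $\Hom(G,\Isom(M))$.
\end{stmt}

Thus for $n\ge1$ the CAT(0) hypothesis can simply be deleted from [BG, Theorem B]. If $M$ is geodesic, no hypothesis on $G$ is needed either. Proposition 3.2(b) gives

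\begin{stmt}{Corollary B.}
Let $G$ be a finitely generated group and $M$ any proper metric space. In the space of actions of $G$ on $M$ with closed discrete orbits, those which are cocompact and have point stabilizers of type $F_n$ form an open set.
\end{stmt}

\sub{2.3}{Varying the space.}
Let $\kappa:[0,\infty)\to[0,\infty)$ be a non-decreasing function with $\kappa(r)\ge r$. A metric space is \emph{$(n,\kappa)$-connected} if, for all $a$, $r$ and $0\le p\le n$, every map $S^p\to B_r(a)$ extends to a map $B^{p+1}\to B_{\kappa(r)}(a)$. All CAT(0) spaces have this property with $\kappa(r)=r$.

Let $\rho$ and $\rho'$ be actions of $G$ on pointed metric spaces $(M,b)$ and $(M',b')$. Let $T\subseteq G$ be a compact set containing $1$, and let $R\ge0$. We say that $\rho'$ is \emph{$(T,R)$-close} to $\rho$ if there is a function $j:B_R(b')\to M$, not necessarily continuous, with $j(b')=b$ and
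\[
|\,d(gb',a)-d(gb,j(a))\,|\le1\qquad\text{for all }g\in T,\ a\in B_R(b').
\]
This is a weak, one-sided form of equivariant Gromov--Hausdorff closeness. A statement holds for $\rho'$ \emph{sufficiently close} to $\rho$ if there is a pair $(T,R)$ such that it holds whenever $\rho'$ is $(T,R)$-close to $\rho$.

\begin{stmt}{Theorem C.}
Let $n\ge1$, let $G$ be a locally compact group of type $C_n$, and let $\rho$ be a cocompact $CC^{n-1}$ action of $G$ on a proper metric space. Fix $\kappa$. Then every action of $G$ on an $(n,\kappa)$-connected metric space $M'$ which is sufficiently close to $\rho$ is cobounded and $CC^{n-1}$.
\end{stmt}

Here $M'$ need not be proper, and \emph{cobounded} means that the translates of some ball cover $M'$.

\sub{2.4}{The case $n=\infty$.}
We write $CC^\infty$ for ``$CC^{n-1}$ for every $n$''. The neighbourhood provided by Theorem A depends on $n$, and this cannot be avoided.

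\begin{stmt}{Theorem D.}
There are a group $G$ of type $F_\infty$ and an epimorphism $(\chi_1,\chi_2):G\to\ZZ^2$ such that
\begin{enumerate}
\item[(i)] $\ker\chi_1$ has type $F_\infty$;
\item[(ii)] for all coprime integers $p,q\ge1$, the kernel of $p\chi_1+q\chi_2$ has type $F_{p+q-1}$ but not type $F_{p+q}$.
\end{enumerate}
Consequently the cocompact $CC^\infty$ actions of $G$ on $\RR$ do not form an open set, and $\Sigma^\infty(G)=\bigcap_n\Sigma^n(G)$ is not open in the character sphere.
\end{stmt}

\sub{2.5}{Connections with earlier work.}
For translation actions, openness goes back to the geometric invariants $\Sigma^n(G)$ of [BNS 87], [BRe 88] and [Re 88]. Bux, Hartmann and Quintanilha [BHQ] have extended those invariants, and their openness, to real characters of locally compact groups. For non-commutative targets the result closest to ours is [BG, Theorem B]. That paper also reports independent work of Meigniez for $n=1$ and analogous results of Farrell for Lie groups. Bieri and Geoghegan later developed a homological theory for modules, again over CAT(0) spaces [BG$'$]; we treat only the homotopical property. Finiteness properties of approximate groups such as $\rho^{-1}(W)$ were introduced, via Rips complexes, by Hartnick and Witzel [HW].

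Weil [We 60] proved that a small deformation of a uniform lattice in a connected Lie group is again a uniform lattice. Gelander and Levit [GL 18] extended this to all compactly generated locally compact groups. Their theorem concerns finite approximate kernels, and Remark 6.3 recovers it from our proof. The case $n=0$ of Theorem A is essentially contained in [GL 18], so the new cases are $n\ge1$.

The group in Theorem D is a graph-wreath product, and we read off its finiteness properties from a theorem of Kropholler and Martino [KM 16]. What is new is the choice of the graph. We know of no earlier group for which $\Sigma^\infty$ was shown not to be open.

\sub{2.6}{Remark on the proof of the Openness Theorem.}
As in [BG], the aim is to express $CC^{n-1}$ by a compact amount of data, which then survives perturbation. In [BG] the data describe a contraction towards a point of $M$, and CAT(0) geometry handles points far away. We never push towards a distant point. We prove instead that an approximate lift to $P(G)$ of a map into $M$ can be corrected locally, and that \emph{the error after correction does not depend on the error before} (\S4). A nearby action can therefore lift any homotopy in small steps, as in the theory of approximate fibrations [CD 77], without accumulating error. If $M$ is $n$-connected there are enough homotopies to lift, and Theorem C follows (\S5).

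For a general target $H$ we pass to an open subgroup $L$ which acts properly on a contractible manifold. Theorem C takes care of $L$, and a counting argument in a graph on $H/L$ shows that $\rho^{-1}(L)$ does not change when $\rho$ is perturbed (\S6). Theorem D is proved in \S7.

\sub{2.7}{Examples.}
These show that the remaining hypotheses cannot be dropped. Let $\Phi$ be the free group on $s$ and $t$.

\emph{Cocompactness.} The trivial action of $\Phi$ on $\RR$ is $CC^\infty$. It is a limit of translation actions with infinite cyclic image, and these are not $CC^0$ because their kernels are not finitely generated.

\emph{Compact generation.} The identity of the discrete group $\bigoplus_{\mathbb N}\ZZ/2$ is cocompact and $CC^\infty$. It is a limit of projections with finite image.

\emph{Properness.} Let $M$ be the Bass--Serre tree of $\Phi=\langle s\rangle*\langle t\rangle$. Its edges are indexed by $\Phi$; let $b$ be the midpoint of the edge $1$. The set $\Phi_{(b,r)}$ consists of the words with at most $r$ syllables and spans a subtree of the Cayley tree. So this cocompact action is $CC^\infty$, by Proposition 3.4. At the vertex fixed by $s$ there is one branch for each edge $s^i$. Let $s_k$ act on that branch as $s$ if $-k\le i<k$, as $s^{-2k}$ if $i=k$, and as the identity if $|i|>k$. Define $t_k$ likewise. Then $s_k\to s$ and $t_k\to t$. But the orbit of $b$ under $\langle s_k,t_k\rangle$ involves only words with all exponents in $[-k,k]$, so the perturbed actions are not cobounded.

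\emph{Connectivity of $M'$ in Theorem C.} As $k\to\infty$, the actions of $\Phi$ on the Cayley graphs of $\langle s,t\mid s^k\rangle$ become arbitrarily close to its action on its own Cayley tree. For $k\ge2$ their kernels are not finitely generated, so they are not $CC^0$.

\section{Technicalities Concerning Approximate Kernels}

\sub{3.1}{Coarse invariance.}
The following lemma is standard; compare [Al 94].

\begin{stmt}{Lemma 3.1.}
Let $\Lambda\subseteq A\subseteq\Lambda V$, where $V$ is a scale. There is a retraction of sets $\pi:A\to\Lambda$ which, for each scale $U$, induces a simplicial map $P_U(A)\to P_{VUV}(\Lambda)$ homotopic in $P_{VUV}(A)$ to the inclusion.
\end{stmt}

\begin{proof}
Choose $\pi(g)\in\Lambda\cap gV$, with $\pi(g)=g$ for $g\in\Lambda$. If $\sigma$ is a simplex of $P_U(A)$, then $\sigma\cup\pi(\sigma)$ is a simplex of $P_{VUV}(A)$. Use the linear homotopy.
\end{proof}

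\begin{stmt}{Proposition 3.2.}
(a) Let $W$ be a compact neighbourhood of $1$ in $H$. A homomorphism $\rho:G\to H$ is $CC^{n-1}$ if and only if $\rho^{-1}(W)$ is coarsely $(n-1)$-connected.

(b) An action on a proper metric space with closed discrete orbits is $CC^{n-1}$ if and only if the stabilizer $G_b$ has type $C_n$.
\end{stmt}

\begin{proof}
Let $\mathcal A$ be a directed family of sets containing $\Lambda$, each covered by finitely many translates $\Lambda g$. Then $(P_U(A))_{U,\,A\in\mathcal A}$ is essentially $(n-1)$-connected if and only if $\Lambda$ is coarsely $(n-1)$-connected. Indeed, Lemma 3.1 lets us deform spheres into $P(\Lambda)$ for one implication, and retract fillings into $P(\Lambda)$ for the other.

For (a) take $\Lambda=\rho^{-1}(W)$, and an open neighbourhood $O$ of $1$ with $OO^{-1}\subseteq W$. A compact set $W'$ is covered by finitely many sets $Ox$. If $g\in\rho^{-1}(Ox)$, then $\rho^{-1}(Ox)\subseteq\Lambda g$. So $\rho^{-1}(W')$ is covered by finitely many $\Lambda g$.

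For (b) take $\Lambda=G_b$. The set $G_{(b,r)}$ is a finite union of cosets $gG_b$. Being closed under inversion, it is also a finite union of cosets $G_bg$.
\end{proof}

\sub{3.2}{Open subgroups of the target.}

\begin{stmt}{Proposition 3.3.}
Let $\rho:G\to H$ be a homomorphism, $L$ an open subgroup of $H$, and $K=\rho^{-1}(L)$. Then $\rho$ is $CC^{n-1}$ if and only if $\rho|K:K\to L$ is. If $\rho$ is cocompact, so is $\rho|K:K\to L$.
\end{stmt}

\begin{proof}
For $A\subseteq K$ we have $P_U(A)=P_{U\cap K}(A)$, so the first claim follows from Proposition 3.2(a) with $W\subseteq L$. Now let $H=\rho(G)C$ with $C$ compact. The set $C^{-1}$ meets only finitely many cosets $Lx$, so $\rho^{-1}(LC^{-1})$ is a finite union of cosets $Kg_i$. If $\rho(g)c\in L$ with $c\in C$, then $g$ lies in one of these. Hence $L=\rho(K)\,(L\cap\bigcup_i\rho(g_i)C)$, and the second factor is compact.
\end{proof}

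\sub{3.3}{Comparison with the original definition.}

\begin{stmt}{Proposition 3.4.}
Let the discrete group $G$ act on a metric space $M$, and let $X$ be a contractible free $G$-CW complex.

(a) The action is $CC^{n-1}$ if and only if the family of complexes $G_{(b,r)}Y$, with $r\ge0$ and $Y\subseteq X$ a finite subcomplex, is essentially $(n-1)$-connected.

(b) Suppose that $G\backslash X^n$ is finite and that $h:X\to M$ is a $G$-map. Let $X_{(b,r)}$ be the largest subcomplex in $h^{-1}(B_r(b))$. The action is $CC^{n-1}$ if and only if $(X_{(b,r)})_r$ is essentially $(n-1)$-connected.
\end{stmt}

The condition in (b) is the definition used in [BG].

\begin{proof}
By cellular approximation, essential $(n-1)$-connectedness depends only on $n$-skeleta. It is also shared by any two mutually cofinal families.

(a) Any two choices of $X$ are $G$-homotopy equivalent. A $G$-map or $G$-homotopy carries $G_{(b,r)}Y$ into $G_{(b,r)}Y'$ for some finite complex $Y'$. So the condition is independent of $X$.

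Take for $X$ the realization of the simplicial set of all tuples $(g_0,\dots,g_k)$ in $G$. Let $E_U(A)$ consist of the tuples in $A$ with all $g_i^{-1}g_j\in U$. The $n$-skeleton of $E_U(A)$ lies in $AY$, where $Y$ is the finite complex of tuples in $U$ with $k\le n$. Conversely, $AY\subseteq E_{U^2}(AU)$ whenever the vertices of $Y$ lie in $U$, and $G_{(b,r)}U$ lies in some $G_{(b,r')}$. So we may use the family $E_U(G_{(b,r)})$. Finally, the obvious maps $E_U(A)\to P_U(A)$ commute with inclusions. They are homotopy equivalences, because the preimage of each closed simplex $\sigma$ is the contractible subcomplex of all tuples in $\sigma$.

(b) For a finite subcomplex $Y$ let $\delta_Y=\max_{y\in Y}d(b,h(y))$. Then $G_{(b,r)}Y\subseteq X_{(b,r+\delta_Y)}$. If $GY=X^n$, then also $X^n_{(b,r)}\subseteq G_{(b,r+\delta_Y)}Y$. Now apply (a).
\end{proof}

\section{Correction of Approximate Lifts}

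In this section and the next, $n\ge1$ and $\rho$ is a cocompact $CC^{n-1}$ action of a locally compact group $G$ on a proper metric space $(M,b)$. By $\rho'$ we mean an action of $G$ on some metric space $(M',b')$, and $G'_{(a,r)}$ is defined using $\rho'$. Put $\ell(g)=d(gb,b)$ and $\ell'(g)=d(gb',b')$. If $\rho'$ is $(T,R)$-close to $\rho$, then $|\ell-\ell'|\le1$ on $T$. Whatever holds for all $\rho'$ sufficiently close to $\rho$ holds in particular for $\rho'=\rho$.

\sub{4.1}{Local fillings.}
The order of the quantifiers matters throughout this section. In each statement the closeness required of $\rho'$ may depend on everything chosen before it.

\begin{stmt}{Lemma 4.1.}
There is $r_*\ge0$ with the following property. For every $R$ there is a finite set $Q\subseteq G$ such that, for $\rho'$ sufficiently close to $\rho$ and all $a\in M'$,
\[
g\in G'_{(a,R)}\quad\Longrightarrow\quad G'_{(a,r_*)}\cap gQ\neq\emptyset .
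\]
\end{stmt}

\begin{proof}
Choose $r_*$ so that the open balls of radius $r_*-1$ about the points $qb$, $q\in G$, cover $M$. The compact ball $B_{R+1}(b)$ is covered by those with $q$ in a finite set $Q\ni1$. Let $\rho'$ be $(Q,R)$-close to $\rho$. Translating by $g^{-1}$, we may assume that $g=1$, so that $a\in B_R(b')$. Then $j(a)\in B_{R+1}(b)$. Hence $d(qb,j(a))<r_*-1$ for some $q\in Q$, and so $d(qb',a)\le r_*$.
\end{proof}

\begin{stmt}{Lemma 4.2.}
For every radius $r$ and scale $U$ there are $r^+\ge r$ and a scale $U^+\supseteq U$ with the following property. For every non-empty compact $Q\subseteq G$ there is a compact $Q^+\supseteq Q$ such that, for $\rho'$ sufficiently close to $\rho$, the inclusions
\[
P_U(G'_{(a,r)}\cap gQ)\subseteq P_{U^+}(G'_{(a,r^+)}\cap gQ^+)\qquad(a\in M',\ g\in G)
\]
are all $(n-1)$-trivial.
\end{stmt}

\begin{proof}
Starting from $P_{U^3}(G_{(b,2r+1)})$, apply $CC^{n-1}$ to obtain $n$ successive $(n-1)$-trivial inclusions, with increasing radii and scales. Let the last complex be $P_{U^+}(G_{(b,s)})$. Any map from a complex of dimension at most $n-1$ to the first complex is null-homotopic in the last, since it extends over the cone skeleton by skeleton. Put $r^+=r+s+1$.

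Given $Q$, the set $A=G_{(b,2r+1)}\cap Q^{-1}Q$ is compact, so $A\subseteq A_0U$ for a finite $A_0\subseteq A$. Choose a null-homotopy in $P_{U^+}(G_{(b,s)})$ of the $(n-1)$-skeleton of the finite complex $P_{U^3}(A_0)$. Its image lies in a finite subcomplex. Let $T$ be the union of $Q^{-1}Q$ and the vertex set of that subcomplex. By Lemma 3.1 and cellular approximation,
\begin{equation}
P_U(A)\subseteq P_{U^+}(G_{(b,s)}\cap T)\quad\text{is $(n-1)$-trivial.}\tag{4.1}
\end{equation}

Put $Q^+=QT$, and suppose that $|\ell-\ell'|\le1$ on $T$. We may assume that $G'_{(a,r)}\cap gQ$ contains an element $g_0$. If $g_1$ is any element of this set, then $g_0^{-1}g_1\in Q^{-1}Q$ and $\ell'(g_0^{-1}g_1)\le2r$, so $g_0^{-1}g_1\in A$. Thus
\[
G'_{(a,r)}\cap gQ\subseteq g_0A,\qquad\text{while}\qquad g_0(G_{(b,s)}\cap T)\subseteq G'_{(a,r^+)}\cap gQ^+
\]
by the triangle inequality. So the inclusion in question factors through the $g_0$-translate of (4.1).
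\end{proof}

\sub{4.2}{The main technical result.}
Let $u:Z\to M'$ be a map. A map $F:Z\to P(G)$ is an \emph{$(r,U)$-lift} of $u$ if
\[
F(z)\in P_U(G'_{(u(z),r)})\qquad\text{for all }z\in Z .
\]
The \emph{carrier} of a point of $P(G)$ is the smallest simplex containing it. In the next statement the essential point is that $(c,U^*)$ does not depend on $(R,V)$.

\begin{stmt}{Proposition 4.3.}
For every radius $r$ and scale $U$ there are $c\ge r$ and a scale $U^*\supseteq U$ such that, for every radius $R$ and scale $V$, the following holds for $\rho'$ sufficiently close to $\rho$.

Let $Z$ be a finite simplicial complex of dimension at most $n$, $Z_0$ a subcomplex, and $u:Z\to M'$ a map. Let $F$ be an $(R,V)$-lift of $u$ whose restriction to $Z_0$ is an $(r,U)$-lift of $u|Z_0$. Then $u$ has a $(c,U^*)$-lift $F^*$ with $F^*|Z_0=F|Z_0$.
\end{stmt}

\begin{proof}
Put $r_0=\max(r+1,r_*)$ and $U_0=U$. For $1\le k\le n$ let $(r_k,U_k)$ be the pair which Lemma 4.2 assigns to $(r_{k-1}+1,U_{k-1})$. Put $c=r_n+1$ and $U^*=U_n$.

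Now let $(R,V)$ be given. Let $Q_0$ be the union of $V$ and the set which Lemma 4.1 assigns to $R$. For $1\le k\le n$ let $Q_k=(VQ_{k-1})^+$ be given by Lemma 4.2 for the pair $(r_{k-1}+1,U_{k-1})$. The sequences $r_k$, $U_k$, $Q_k$ are increasing. Let $\rho'$ be close enough to $\rho$ for these $n+1$ applications of the two lemmas.

Subdivide $Z$ so finely that, for each closed simplex $\sigma$, we have $\diam u(\sigma)\le1$ and $F(\sigma)$ lies in the open star of some vertex $g_\sigma$. Then for each $z\in\sigma$ the carrier of $F(z)$ has $g_\sigma$ as a vertex. Since $F$ is an $(R,V)$-lift, it follows that
\begin{enumerate}
\item[(i)] $g_\sigma\in G'_{(u(z),R)}$ for all $z\in\sigma$;
\item[(ii)] $F(\sigma)\subseteq P(g_\sigma V)$, and $g_\tau\in g_\sigma V$ for every face $\tau$ of $\sigma$.
\end{enumerate}
Choose $a_\sigma\in u(\sigma)$, and put
\[
Y_\sigma=P_{U_k}(G'_{(a_\sigma,r_k)}\cap g_\sigma Q_k),\qquad k=\dim\sigma .
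\]
We construct $F^*$ with $F^*(\sigma)\subseteq Y_\sigma$ for all $\sigma$.

If $\sigma\subseteq Z_0$, then $F(\sigma)\subseteq P_U(G'_{(a_\sigma,r+1)}\cap g_\sigma V)\subseteq Y_\sigma$, so we may put $F^*=F$ on $Z_0$. If $\sigma$ is a vertex outside $Z_0$, then $Y_\sigma\ne\emptyset$ by (i) and Lemma 4.1, and we send $\sigma$ to any point of $Y_\sigma$. Let $\sigma$ be a $k$-simplex not in $Z_0$, with $1\le k\le n$, and suppose that $F^*$ is defined on $\partial\sigma$. For each proper face $\tau$ we have $d(a_\tau,a_\sigma)\le1$, so (ii) gives
\[
Y_\tau\subseteq P_{U_{k-1}}(G'_{(a_\sigma,r_{k-1}+1)}\cap g_\sigma VQ_{k-1}).
\]
The inclusion of the right hand side in $Y_\sigma$ is $(n-1)$-trivial, so $F^*|\partial\sigma$ extends to a map $\sigma\to Y_\sigma$.

Finally, $Y_\sigma\subseteq P_{U^*}(G'_{(u(z),c)})$ for all $z\in\sigma$. So $F^*$ is a $(c,U^*)$-lift of $u$.
\end{proof}

\section{Stability Over Highly Connected Spaces}

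\sub{5.1}{Projecting to the control space.}

\begin{stmt}{Lemma 5.1.}
Given $m\ge0$, there is a number $c_0$, depending only on $m$, $n$ and $\kappa$, with the following property. Suppose that $M'$ is $(n,\kappa)$-connected and that $\ell'\le m$ on the scale $U$. Then every map $F:Z\to P_U(G)$ from a finite simplicial complex of dimension at most $n$ is a $(c_0,U)$-lift of some map $u:Z\to M'$.
\end{stmt}

\begin{proof}
Subdivide $Z$ so that $F$ maps the closed star of each vertex $v$ into the open star of some $g_v\in G$. Put $u(v)=g_vb'$. If $v$ is a vertex of $\sigma$ and $z\in\sigma$, then $g_v$ is a vertex of the carrier of $F(z)$. So $d(gb',u(v))\le m$ for every vertex $g$ of that carrier. In particular, adjacent vertices of $Z$ have images at most $m$ apart.

Put $m_0=m$ and $m_k=2\kappa(2m_{k-1})$. Inductively, the boundary of a $k$-simplex has image of diameter at most $2m_{k-1}$, and $u$ extends over the simplex with image of diameter at most $m_k$. Take $c_0=m+m_n$.
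\end{proof}

\begin{stmt}{Proposition 5.2.}
If $G$ has a cocompact $CC^{n-1}$ action on a proper $(n,\kappa)$-connected metric space $M$, then $G$ has type $C_n$.
\end{stmt}

\begin{proof}
We take $\rho'=\rho$ to be the given action. For a scale $U$, let $c_0$ be given by Lemma 5.1 with $m=\max_U\ell$, and let $(c,U^*)$ be assigned to $(c_0,U)$ by Proposition 4.3. A map $f:S^p\to P_U(G)$ with $p\le n-1$ is a $(c_0,U)$-lift of a map $S^p\to M$, which extends to $u:B^{p+1}\to M$. Extend $f$ to $F:B^{p+1}\to P(A)$ with $A$ finite. By compactness $F$ is an $(R,V)$-lift of $u$ for some $(R,V)$. Proposition 4.3 replaces $F$ by an extension of $f$ with values in $P_{U^*}(G)$, and $U^*$ depends only on $U$.
\end{proof}

\sub{5.2}{Reduction to one scale.}
For discrete groups the next lemma amounts to using a $K(G,1)$-complex with finite $n$-skeleton. The ``connecting sets'' of [BHQ] play a similar role.

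\begin{stmt}{Lemma 5.3.}
If $G$ has type $C_n$, there is a scale $U$ with $P_U(G)$ connected and with the following property. For every scale $V$ there is a scale $V'\supseteq V$ such that, for all $A\subseteq G$ and $0\le p\le n-1$, every map $f:S^p\to P_V(A)$ is homotopic in $P_{V'}(AV')$ to the restriction of a map $B^{p+1}\to P_U(G)$.
\end{stmt}

\begin{proof}
The action of $G$ on a point is $CC^{n-1}$, and we apply Lemma 4.2 to it. Choose any scale $U_0$, and put $U_k=U_{k-1}^+$ and $U=U_n$. Then $P_U(G)$ is connected. Given $V$, put $Q_0=\{1\}$ and $Q_k=(VQ_{k-1})^+$, so that the inclusions
\[
P_{U_{k-1}}(gVQ_{k-1})\subseteq P_{U_k}(gQ_k)
\]
are $(n-1)$-trivial. Let $Q$ be a scale containing $Q_n$, and hence $V$. Put $V'=Q^2$.

We may assume that $f$ is simplicial. For each simplex $\sigma$ of $S^p$ choose a vertex $g_\sigma$ of $f(\sigma)$. Then $g_\tau\in g_\sigma V$ for the faces $\tau$ of $\sigma$. By induction on skeleta we obtain a map $f^*$ on $S^p$ which sends each $k$-simplex $\sigma$ into $P_{U_k}(g_\sigma Q_k)$. Both $f(\sigma)$ and $f^*(\sigma)$ lie in $P(g_\sigma Q)\subseteq P_{V'}(AV')$, so the linear homotopy from $f$ to $f^*$ stays in $P_{V'}(AV')$. The image of $f^*$ lies in a finite subcomplex of $P_{U_{n-1}}(G)$. By Lemma 4.2, $f^*$ extends to a map $B^{p+1}\to P_U(G)$.
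\end{proof}

\sub{5.3}{Proof of Theorem C.}
Take $U$ from Lemma 5.3, put $m=1+\max_U\ell$, and take $c_0$ from Lemma 5.1. Let $(c,U^*)$ be assigned to $(c_0,U)$ by Proposition 4.3. Let $\rho'$ be an action on an $(n,\kappa)$-connected space $M'$, so close to $\rho$ that $\ell'\le m$ on $U$ and that the conclusion of Proposition 4.3 holds for the single pair
\[
(R,V)=(c+1,U^*).
\]

\emph{Lifting homotopies.} Let $(Z,Z_0)$ be as in Proposition 4.3, let $u_t:Z\to M'$ be a homotopy rel $Z_0$, and let $F$ be a $(c_0,U)$-lift of $u_0$. We claim that $u_1$ has a $(c,U^*)$-lift which agrees with $F$ on $Z_0$.

Choose $0=t_0<\dots<t_k=1$ with $d(u_{t_i}(z),u_{t_{i+1}}(z))\le1$ for all $z$ and $i$. Suppose that $F_i$ is a $(c,U^*)$-lift of $u_{t_i}$ agreeing with $F$ on $Z_0$; for $i=0$ we take $F_0=F$. Then $F_i$ is a $(c+1,U^*)$-lift of $u_{t_{i+1}}$. On $Z_0$, where nothing has moved, it is still a $(c_0,U)$-lift. So Proposition 4.3 provides $F_{i+1}$, and the claim follows by induction.

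\emph{Coboundedness.} Apply the claim to a path from $b'$ to any $a\in M'$, with $Z$ a point, $Z_0$ empty and $F=1$. It shows that $G'_{(a,c)}\neq\emptyset$.

\emph{Controlled connectivity.} Let a radius $r$ and a scale $V$ be given. Take $V'$ from Lemma 5.3, and put $r_1=r+\max_{V'}\ell'$ and $r_2=\kappa(r_1+c_0)$. Let $f:S^p\to P_V(G'_{(b',r)})$ with $0\le p\le n-1$. Then $f$ is homotopic in $P_{V'}(G'_{(b',r_1)})$ to the restriction of a map $F:B^{p+1}\to P_U(G)$. By Lemma 5.1, $F$ is a $(c_0,U)$-lift of some $u_0:B^{p+1}\to M'$.

We have $u_0(S^p)\subseteq B_{r_1+c_0}(b')$, so $u_0|S^p$ extends to a map $u_1:B^{p+1}\to B_{r_2}(b')$. Since $M'$ is $n$-connected and $p+1\le n$, the maps $u_0$ and $u_1$ are homotopic rel $S^p$. By the claim, $F|S^p$ extends to a $(c,U^*)$-lift of $u_1$, and this lift has values in $P_{U^*}(G'_{(b',r_2+c)})$. Hence the inclusion
\[
P_V(G'_{(b',r)})\subseteq P_{V'\cup U^*}(G'_{(b',r_2+c)})
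\]
is $(n-1)$-trivial. \hfill$\Box$

\section{Openness Over an Arbitrary Target}

In \S\S6.1--6.3, $H$ is a locally compact group generated by a compact symmetric set $C$, and $\rho:G\to H$ is a cocompact homomorphism.

\sub{6.1}{Cocompactness.}
The argument for the following lemma is the one given for lattices in [GL 18].

\begin{stmt}{Lemma 6.1.}
Every homomorphism $\rho'$ in some neighbourhood of $\rho$ is cocompact.
\end{stmt}

\begin{proof}
Choose a relatively compact open set $O\ni1$ with $\rho(G)O=H$. The compact set $\overline OC$ is a finite union of compact sets $C_i$ with $C_i\subseteq\rho(g_i)O$ for some $g_i\in G$. The conditions $C_i\subseteq\rho'(g_i)O$ are open in $\rho'$. They imply $\rho'(G)OC\subseteq\rho'(G)O$, and hence $\rho'(G)O=H$.
\end{proof}

\sub{6.2}{The totally disconnected part.}
Let $H^0$ be the identity component of $H$. By van Dantzig's theorem, $H/H^0$ has a compact open subgroup. Let $L$ be its preimage in $H$. Covering arguments like the one below are familiar from the local rigidity of lattices ([We 60], [GL 18]).

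\begin{stmt}{Proposition 6.2.}
Suppose that $\rho^{-1}(xLx^{-1})$ is compactly generated for every $x\in H$. Then $\rho'^{-1}(L)=\rho^{-1}(L)$ for all $\rho'$ in some neighbourhood of $\rho$.
\end{stmt}

\begin{proof}
Form the graph with vertex set $H/L$ in which distinct vertices $xL$ and $yL$ are adjacent when $x^{-1}y\in LCL$. The group $H$ acts on this graph with open vertex stabilizers. The graph is connected because $C$ generates $H$. It is locally finite because $LCL$ has compact image in $H/H^0$.

Since $\rho$ is cocompact, $\rho(G)$ has finitely many orbits of vertices. Choose a set $\Omega$ of orbit representatives containing $v_0=L$, and write $G_v$ for the stabilizer of $v$ under $\rho$. For each neighbour $w$ of a vertex of $\Omega$ choose $t_w\in G$ with $w\in\rho(t_w)\Omega$. Let $T\subseteq G$ be a compact set containing these finitely many $t_w$ and a generating set of $G_v$ for each $v\in\Omega$. The conditions
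\[
\rho'(t)v=\rho(t)v\qquad(t\in T,\ v\in\Omega)
\]
define an open neighbourhood of $\rho$. Indeed, for fixed $v$ the set $T$ splits into finitely many compact sets on which $\rho(t)v$ is constant, and $\rho'$ is required to map each of these into an open subset of $H$.

Let $\rho'$ lie in this neighbourhood. Then $\rho'(G_v)$ fixes $v$ for each $v\in\Omega$, so
\[
\phi(\rho(g)v)=\rho'(g)v\qquad(g\in G,\ v\in\Omega)
\]
defines a map $\phi:H/L\to H/L$ with $\phi\circ\rho(g)=\rho'(g)\circ\phi$. It fixes each vertex of $\Omega$ and, by the choice of the $t_w$, each neighbour of such a vertex. By equivariance, $\phi$ maps the neighbours of any vertex $w$ onto the neighbours of $\phi(w)$.

Since $\phi(v_0)=v_0$, induction shows that $\phi$ maps each combinatorial ball about $v_0$ \emph{onto} itself. These balls are finite and exhaust the graph, so $\phi$ is injective. As $\phi(\rho(g)v_0)=\rho'(g)v_0$, we conclude that $\rho'(g)$ fixes $v_0$ if and only if $\rho(g)$ does.
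\end{proof}

\sub{6.3}{Proof of Theorem A.}
Let $\rho$ be cocompact and $CC^{n-1}$. By Lemma 6.1 we may assume that $n\ge1$, and we need only show that nearby homomorphisms are $CC^{n-1}$.

We use two classical theorems. First, a locally compact group which is compact modulo its identity component has a compact normal subgroup whose quotient is a Lie group with finitely many components [MZ 55, \S4.6]. Second, such a Lie group has a maximal compact subgroup, and the coset space is diffeomorphic to a Euclidean space [Ho 65, XV.3.1].

Hence $L$ acts properly and transitively by isometries on a contractible Riemannian manifold $N$. Being homogeneous, $N$ is complete and therefore proper. Fix $b\in N$. A contraction of $N$ moves the compact ball $B_r(b)$ within some ball $B_{\kappa(r)}(b)$, so by homogeneity $N$ is $(n,\kappa)$-connected for a suitable $\kappa$.

Put $K=\rho^{-1}(L)$. By Proposition 3.3 the action of $K$ on $N$ is cocompact and $CC^{n-1}$. By Proposition 5.2, $K$ has type $C_n$, and in particular is compactly generated. The same reasoning applies to every conjugate of $L$. So Proposition 6.2 shows that $\rho'^{-1}(L)=K$ for all $\rho'$ near $\rho$.

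Each such $\rho'$ therefore defines an action of the same group $K$ on $N$. Let $(T,R)$ be the pair which Theorem C provides for $\rho|K$ and $\kappa$. For all $\rho'$ near $\rho$ we have $d(\rho'(t)b,\rho(t)b)\le1$ for all $t\in T$. Then $\rho'|K$ is $(T,R)$-close to $\rho|K$, with $j$ the inclusion. By Theorem C, $\rho'|K$ is $CC^{n-1}$, and by Proposition 3.3 so is $\rho'$. \hfill$\Box$

\sub{6.4}{Proof of Theorem A$'$.}
Since $M$ is proper, $H=\Isom(M)$ is locally compact and acts properly on $M$ [CH 16, \S5.B]. Thus the sets $H_r=\{x\in H\mid d(xb,b)\le r\}$ are compact. Suppose that there is a cocompact action $\rho$, with $\rho(G)B_r(b)=M$; otherwise there is nothing to prove. Then $H$ acts cocompactly on $M$, so an action of $G$ is cocompact exactly when the corresponding homomorphism is. Also $H=\rho(G)H_r$, so $H$ is compactly generated if $G$ is. If $M$ is coarsely connected with steps $\delta$, then approximating a chain from $b$ to $xb$ by points of $Hb$ shows that $H_{2r+\delta}$ generates $H$. In either case Theorem A applies. \hfill$\Box$

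\medskip\noindent\textbf{Remark 6.3.}
The proof also shows that, for compactly generated $H$, the \emph{proper} cocompact homomorphisms form an open set. Such a $\rho$ is $CC^0$, since its approximate kernel is compact. Use the notation of \S6.3 with $n=1$. For $\rho'$ near $\rho$, the lifting argument of \S5.3 joins $1$ to any $g\in K$ with $\ell'(g)\le1$ by an edge path in $P_{U^*}(K)$ on which $\ell'\le s$. Here $U^*$ and $s=\kappa(1+c_0)+c$ are independent of $\rho'$. The set $T=\{g\in K\mid\ell(g)\le s+1\}$ is compact. If $|\ell-\ell'|\le1$ on $TU^*$, then the path cannot leave $T$. So an approximate kernel of $\rho'$ lies in $T$, and the proof of Proposition 3.2(a) shows that $\rho'$ is proper. If $G$ is discrete and $\rho$ is injective, then $T$ is finite and contains $\ker\rho'$, so $\rho'$ is injective when it is near enough to $\rho$. This recovers [GL 18, Theorem 1.1].

\section{Failure of Openness for $n=\infty$}

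\sub{7.1}{Graph-wreath products.}
In this section all groups are discrete. For a simplicial graph $\Gamma$ let $A_\Gamma$ be the right-angled Artin group, generated by the vertices of $\Gamma$ subject to the relations that adjacent vertices commute. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices. We need the following special case of [KM 16, Theorem C].

\begin{stmt}{Theorem 7.1 (Kropholler--Martino).}
Let a group $B$ of type $F_\infty$ act on a non-empty simplicial graph $\Gamma$, so that the stabilizer of every finite clique has type $F_\infty$. Then $A_\Gamma\rtimes B$ has type $F_n$ if and only if $B$ has finitely many orbits of $k$-cliques for each $k\le n$.
\end{stmt}

Let $D$ be the set of dyadic rationals in $(0,1)$. Thompson's group $\mathbf F$ has type $F_\infty$ [BrG 84]. It acts on $D$ preserving the order, and transitively on the $k$-element subsets for each $k$. The stabilizer of such a subset is the product of $k+1$ copies of $\mathbf F$, each acting on one of the complementary intervals as $\mathbf F$ acts on $(0,1)$; see [CFP 96].

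Let $\ZZ^{(D)}$ be the group of finitely supported functions $\lambda:D\to\ZZ$, and put $\mathbf W=\ZZ^{(D)}\rtimes\mathbf F$. Theorem 7.1, applied to the complete graph on $D$, gives the known fact that $\mathbf W$ has type $F_\infty$. The stabilizer in $\mathbf W$ of a finite set $E\subseteq D$ is $\ZZ^E\times\mathbf W^{|E|+1}$.

\sub{7.2}{The graph.}
An \emph{arc of type $i$} is a triple $e=(x,y,i)$ with $x<y$ in $D$ and $i\in\{0,1,2\}$. Two arcs are \emph{compatible} if
\begin{itemize}
\item exactly one of them has type $0$, or
\item neither has type $0$ and their open intervals $(x,y)$ are disjoint.
\end{itemize}
No arc is compatible with itself. The vertices of $\Gamma$ are the pairs $(e,m)$ with $e$ an arc and $m\in\ZZ$. Two vertices are adjacent when their arcs are compatible.

For $z=(z_1,z_2)\in\ZZ^2$ put $\omega_0(z)=-z_2$, $\omega_1(z)=z_1$ and $\omega_2(z)=z_2$. For $e=(x,y,i)$ put
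\[
\theta_e(\lambda,z)=\lambda(y)-\lambda(x)+\omega_i(z).
\]
Let $f\in\mathbf F$ and $(\lambda,z)\in\ZZ^{(D)}\times\ZZ^2$ act on $\Gamma$ by
\[
f\cdot(e,m)=(fe,m),\qquad(\lambda,z)\cdot(e,m)=(e,\,m+\theta_e(\lambda,z)),
\]
where $fe=(fx,fy,i)$. Since $\theta_{fe}(f\lambda,z)=\theta_e(\lambda,z)$, this defines an action of $\mathbf W\times\ZZ^2$ by graph automorphisms. For a subgroup $\Lambda\le\ZZ^2$ put
\[
B_\Lambda=\mathbf W\times\Lambda,\qquad G_\Lambda=A_\Gamma\rtimes B_\Lambda .
\]

\begin{stmt}{Proposition 7.2.}
The group $G_\Lambda$ has type $F_n$ if and only if the form $pz_1+qz_2$ is non-zero on $\Lambda$ for all integers $p\ge0$, $q\ge1$ with $2\le p+q\le n$.
\end{stmt}

\begin{proof}
The group $B_\Lambda$ has type $F_\infty$. A $k$-clique of $\Gamma$ consists of a set $\mathcal E$ of $k$ pairwise compatible arcs, together with an element of $\ZZ^{\mathcal E}$. Let $E$ be the set of end points of these arcs. Since $|E|\le2k$, the group $\mathbf F$ has finitely many orbits of such sets $\mathcal E$.

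An element of $\mathbf F$ preserves $\mathcal E$ if and only if it fixes $E$ pointwise. So the stabilizer of $\mathcal E$ in $B_\Lambda$ is $\ZZ^E\times\Lambda\times\mathbf W^{|E|+1}$. On the set $\ZZ^{\mathcal E}$ of cliques over $\mathcal E$, the last factor acts trivially, and the first two act by translations through
\[
\theta=(\theta_e)_{e\in\mathcal E}:\ \ZZ^E\times\Lambda\to\ZZ^{\mathcal E}.
\]
Each of these cliques therefore has stabilizer $\ker\theta\times\mathbf W^{|E|+1}$, which has type $F_\infty$. Their orbits correspond to the elements of the cokernel of $\theta$. By Theorem 7.1, $G_\Lambda$ has type $F_n$ if and only if this cokernel is finite whenever $|\mathcal E|\le n$.

Regard $\mathcal E$ as the edge set of an oriented graph $\Delta$ with vertex set $E$; parallel edges may occur. Then $\theta|\ZZ^E$ is the coboundary map of $\Delta$, with cokernel $H^1(\Delta;\ZZ)$. The arcs of types $1$ and $2$ have disjoint intervals, so they form a disjoint union of increasing paths. There is at most one arc of type $0$. Hence $\Delta$ has at most one circuit. If there is none, $\theta$ is surjective.

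If there is a circuit, it consists of the arc $(x,y,0)$ and an increasing path from $x$ to $y$. Say that this path has $p$ arcs of type $1$ and $q-1$ arcs of type $2$. Then $p\ge0$, $q\ge1$, and the circuit has $p+q\ge2$ arcs. Evaluation on the circuit identifies $H^1(\Delta;\ZZ)$ with $\ZZ$, and sends $\theta(\lambda,z)$ to
\[
p\,\omega_1(z)+(q-1)\,\omega_2(z)-\omega_0(z)=pz_1+qz_2 .
\]
So the cokernel of $\theta$ is finite exactly when this form is non-zero on $\Lambda$. Every pair $(p,q)$ with $p\ge0$, $q\ge1$ and $p+q\ge2$ arises from a set of exactly $p+q$ arcs, and the proposition follows.
\end{proof}

\sub{7.3}{Proof of Theorem D.}
Let $G=G_{\ZZ^2}$, and let $(\chi_1,\chi_2)$ be the projection onto $\ZZ^2$. The preimage of a subgroup $\Lambda$ is $G_\Lambda$. All the forms in Proposition 7.2 are non-zero on $0\times\ZZ$, because $q\ge1$. So $G$ and $\ker\chi_1$ have type $F_\infty$. For coprime $p,q\ge1$, the kernel of $p\chi_1+q\chi_2$ is $G_\Lambda$ with $\Lambda=\ZZ(q,-p)$. The forms in Proposition 7.2 which vanish on this $\Lambda$ are the positive integer multiples of $pz_1+qz_2$, and the first of them appears when $n=p+q$. This proves (i) and (ii).

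Regard characters as translation actions on $\RR$. The actions $\chi_1$ and $\chi_1+\frac1p\chi_2$ are cocompact with discrete orbits, and the latter converge to the former as $p\to\infty$. By Proposition 3.2(b), the limit is $CC^\infty$ and no term of the sequence is.

Finally, by Renz's theorem [Re 88, Satz C], the kernel of an epimorphism $\chi:G\to\ZZ$ has type $F_n$ if and only if $[\chi]$ and $[-\chi]$ both lie in $\Sigma^n(G)$. So $\Sigma^\infty(G)\cap-\Sigma^\infty(G)$ contains $[\chi_1]$ but none of the points $[p\chi_1+\chi_2]$, $p\ge1$. This intersection is not open, and hence neither is $\Sigma^\infty(G)$. \hfill$\Box$

\medskip\noindent\textbf{Remark 7.3.}
The failure is not confined to one character. In the quadrant $\{s\chi_1+t\chi_2\mid s,t>0\}$ the $CC^{n-1}$ actions form an open set by Theorem A. By (ii) this set contains all but finitely many rational rays, so it is dense. By Baire's theorem the $CC^\infty$ actions are dense in the quadrant. But they avoid every rational ray, so they have empty interior there.

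\medskip\noindent\textbf{Remark 7.4.}
No such example has a finite-dimensional $K(G,1)$-complex. If the complex $X$ of Proposition 3.4(a) has dimension $k$ and the action is $CC^{k}$, then the coning argument in the proof of Lemma 4.2 makes each $G_{(b,r)}Y$ null-homotopic in a larger member of the family. So $CC^\infty$ coincides with $CC^{k}$, and for such groups Theorem A$'$ holds also for $n=\infty$.

\end{document}
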